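\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\theoremstyle{definition}
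\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{setting}[thm]{Setting}

\begin{document}

\title{Deformation invariance of product decompositions of non-uniruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a product of non-uniruled complex projective varieties with canonical singularities remains a product under deformation in the large, provided that it does so to first order. For varieties that are smooth in codimension two, the decomposition of a quasi-\'etale cover into an abelian variety and strongly indecomposable factors is deformation invariant with no first order condition. In any characteristic, a smooth non-uniruled specialization of a product is a product.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

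Let $Y$ and $Z$ be compact complex manifolds. By Kodaira--Spencer theory and the K\"unneth formula, the Kuranishi space of $Y\times Z$ is the product of those of the factors exactly when
\begin{equation}\label{eq:star}
H^0(Y,T_Y)\otimes H^1(Z,\sO_Z)=0\qquad\text{and}\qquad H^0(Z,T_Z)\otimes H^1(Y,\sO_Y)=0
\end{equation}
(see \cite[Section 4]{Man}). This says nothing about limits. The quadric $\bP^1\times\bP^1$ satisfies \eqref{eq:star}, and yet it specializes to the Hirzebruch surface $\mathbb F_2$. One is thus led to ask for which varieties a product decomposition survives deformation in the large.

Answers are known when the canonical class has a sign. If it is ample, the work of Catanese \cite{Cat} and van Opstall \cite{vO} on products of curves was extended to all stable varieties by Bhatt, Ho, Patakfalvi and Schnell \cite{BHPS}, who use the properness of the moduli space. Families all of whose members are Fano manifolds were treated by Q.~Li \cite{QLi}, and K-semistable Fano varieties by Papazachariou \cite{Pap}. If the canonical class is trivial, limits of Beauville--Bogomolov decompositions were studied by Druel and Guenancia for smoothings \cite{DG}, by Bakker, Guenancia and Lehn for locally trivial families \cite{BGL}, and by Filipazzi and Xu after stratifying the base \cite{FX}. See also \cite{MLi,LS} for smooth limits that need not be K\"ahler.

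We are not aware of a general result for varieties of intermediate Kodaira dimension, or for varieties that are not minimal. Our main theorem shows that it is enough to exclude uniruled varieties.

\begin{defn}\label{def:family}
A \emph{non-uniruled family} is a flat projective morphism $f\colon\sX\to T$ onto a connected complex scheme of finite type, whose closed fibers $\sX_t$ are non-uniruled varieties with canonical singularities. Two varieties are \emph{deformation equivalent} if they are joined by a finite chain of such families.
\end{defn}

\begin{thma}
Let $f\colon\sX\to T$ be a non-uniruled family. Suppose that one fiber is a product $Y\times Z$ satisfying \eqref{eq:star}. Then every fiber is a product $Y_t\times Z_t$, where $Y_t$ is deformation equivalent to $Y$ and $Z_t$ is deformation equivalent to $Z$.
\end{thma}

When \eqref{eq:star} fails, the product structure can be lost (see Example~\ref{ex:torsor}). The Beauville--Bogomolov theorem suggests the remedy, which is to pass to finite covers and to collect all abelian factors into one.

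\begin{defn}
A normal projective variety of positive dimension is \emph{strongly indecomposable} if none of its quasi-\'etale covers has a non-zero global vector field or is a product of two varieties of positive dimension.
\end{defn}

Any non-uniruled projective variety with canonical singularities has a quasi-\'etale cover which is a product of an abelian variety and strongly indecomposable varieties (see Lemma~\ref{lem:exist}). Such decompositions persist in families.

\begin{thmb}
Let $f\colon\sX\to T$ be a non-uniruled family whose fibers are smooth in codimension two. Let $0\in T$, and let
$$A\times Y_1\times\cdots\times Y_r\to\sX_0$$
be a quasi-\'etale cover, where $A$ is an abelian variety and the $Y_i$ are strongly indecomposable. Then for every $t\in T$ there is a quasi-\'etale cover
$$A_t\times Y_{1,t}\times\cdots\times Y_{r,t}\to\sX_t$$
with the following properties.
\begin{enumerate}
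\item The variety $A_t$ is abelian, and $\dim A_t=\dim A$.
\item Each $Y_{i,t}$ is strongly indecomposable, and is deformation equivalent to a quasi-\'etale cover of $Y_i$.
\end{enumerate}
\end{thmb}

The hypothesis on the singular locus is needed already for surfaces of general type (see Example~\ref{ex:nodes}).

The heart of both theorems is the passage to the limit. In the generality above there is no proper moduli space from which limits of the factors could be taken, and the nef cone may jump. We therefore do not degenerate the factors at all. We record a decomposition $X=Y\times Z$ by the involution
$$\iota\colon X\times X\to X\times X,\qquad (y,z,y',z')\mapsto(y,z',y',z).$$
After a correction coming from the Albanese variety, $\iota$ preserves a polarization of the whole family. The theorem of Matsusaka and Mumford \cite{MM} then extends $\iota$ across a non-uniruled fiber, and the extended involution splits that fiber. Describing a direct product by an operation on pairs of points is an old idea in universal algebra \cite{CJT}. This step needs neither \eqref{eq:star} nor characteristic zero.

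\begin{thmc}
Let $R$ be a complete discrete valuation ring of any characteristic, with fraction field $K$. Let $\sX$ be a smooth projective $R$-scheme with geometrically connected fibers, whose geometric special fiber is not uniruled. Then any isomorphism $\sX_K\cong Y\times_K Z$ extends to an isomorphism $\sX\cong\sY\times_R\sZ$, where $\sY$ and $\sZ$ are smooth and projective over $R$. In particular, $Y$ and $Z$ have good reduction.
\end{thmc}

Uniruledness is constant in smooth projective families of complex varieties \cite[Corollary IV.1.10]{Kol}. Theorem A therefore takes a simple form for manifolds.

\begin{cord}
Let $Y$ and $Z$ be complex projective manifolds. Suppose that both are of general type, or that both are non-uniruled with vanishing first Betti number. If $Y\times Z$ is a fiber of a smooth projective morphism over a connected complex scheme of finite type, then every fiber is a product of manifolds deformation equivalent to $Y$ and $Z$.
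\end{cord}

\begin{rem}
We treat projective families only, and Theorems A and B are proved only in characteristic zero. Stable varieties may be uniruled and may have worse singularities than ours, so our results do not contain those of \cite{BHPS}.
\end{rem}

\subsection*{Structure of the paper}
Section~\ref{sec:basic} fixes terminology and recalls standard material. Section~\ref{sec:limit} deals with limits of products and contains the proof of Theorem C. Small deformations are the subject of Section~\ref{sec:small}, where we also show that the dimension of the automorphism group is constant in non-uniruled families. Theorems A and B are proved in Sections~\ref{sec:A} and~\ref{sec:B}. The examples of Section~\ref{sec:ex} explain the role of the hypotheses.

\section{Conventions and basic facts}\label{sec:basic}

\subsection{Conventions}
Varieties are reduced and irreducible. The ground field is $\bC$, except in Theorem C and in case (b) of Setting~\ref{set}. Points of complex schemes are closed points, and \emph{curves} used as bases of families are smooth and connected. A point counts as a non-uniruled variety and as an abelian variety.

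We write $T_X$ for the sheaf of derivations of $\sO_X$. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale outside a subset of codimension at least two. A line bundle on a product is \emph{split} if it has the form $L_1\boxtimes L_2$.

\subsection{Singularities}
We use the following facts freely.

\begin{fact}\label{fact:stable}
Consider the three properties of having canonical singularities, of being smooth in codimension two, and of being non-uniruled. A product has one of them if and only if both factors do. Each of them passes to quasi-\'etale covers. For the first this is \cite[Proposition 5.20]{KM}, and for the second it is purity of the branch locus.
\end{fact}

\begin{fact}\label{fact:total}
Let $\sX\to C$ be a non-uniruled family over a curve. By Kawamata's theorem \cite{Kaw}, the total space $\sX$ has canonical singularities. It therefore has rational singularities and is Cohen--Macaulay \cite[Theorem 5.22]{KM}. In a flat projective family over a curve whose total space has rational singularities, the numbers $h^i(\sX_t,\sO_{\sX_t})$ are constant \cite[Lemma 4.3]{DG}.
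\end{fact}

\subsection{Abelian factors}
On a non-uniruled variety, vector fields come from abelian factors of \'etale covers.

\begin{lemma}\label{lem:exist}
Let $X$ be a non-uniruled projective variety with canonical singularities.
\begin{enumerate}
\item There is a finite \'etale cover $A\times F\to X$, where $A$ is an abelian variety of dimension $h^0(X,T_X)$.
\item There is a quasi-\'etale cover $A\times Y_1\times\cdots\times Y_r\to X$, where $A$ is an abelian variety and the $Y_i$ are strongly indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $A:=\Aut^0(X)$ contains neither $\mathbb G_a$ nor $\mathbb G_m$, so it is an abelian variety by Chevalley's theorem. By the Nishi--Matsumura theorem, in the form of \cite[Theorem 2]{Bri}, there is an equivariant morphism $X\to A/\Gamma$ with $\Gamma$ finite. If $F$ is a connected component of a fiber, then the action map $A\times F\to X$ is finite and \'etale. This gives (1).

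Among the quasi-\'etale covers $A\times Y_1\times\cdots\times Y_r$ of $X$ with $A$ abelian and $\dim Y_i>0$, maximize first $\dim A$ and then $r$. By (1), the $Y_i$ are then strongly indecomposable.
\end{proof}

\begin{lemma}\label{lem:split}
Let $A$ be an abelian variety, let $Y$ be a normal projective variety, and let $L$ be an ample line bundle on $A\times Y$. There are finite \'etale covers $Y'\to Y$ and $\pi\colon A\times Y'\to A\times Y$ such that $\pi^*L$ is split.
\end{lemma}

\begin{proof}
Let $L_y$ be the restriction of $L$ to $A\times\{y\}$, and fix $y_0\in Y$. Consider the morphism $\varphi\colon Y\to A^\vee$ and the isogeny $\lambda\colon A\to A^\vee$ given by
$$\varphi(y)=L_y\otimes L_{y_0}^{-1}\qquad\text{and}\qquad\lambda(u)=t_u^*L_{y_0}\otimes L_{y_0}^{-1}.$$
Let $Y'$ be a connected component of $\{(y,u)\in Y\times A\mid\varphi(y)+\lambda(u)=0\}$, and set $\pi(x,y,u):=(x+u,y)$. The restriction of $\pi^*L$ to $A\times\{(y,u)\}$ is
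$$t_u^*L_y\cong L_{y_0}\otimes\varphi(y)\otimes\lambda(u)\cong L_{y_0}.$$
The seesaw principle finishes the proof.
\end{proof}

\section{Limits of products}\label{sec:limit}

Here we show that a decomposition of the generic fiber extends to the whole family. Two situations are handled together.

\begin{setting}\label{set}
Let $f\colon\sX\to S$ be of one of the following kinds.
\begin{enumerate}
\item[(a)] The base $S$ is a complex curve, and $f$ is a non-uniruled family.
\item[(b)] The base $S$ is the spectrum of a complete discrete valuation ring, and $f$ is as in Theorem C.
\end{enumerate}
Write $K$ for the function field of $S$. In both cases $\sX$ is normal, and $\sX\times_S\sX\to S$ is of the same kind as $f$.
\end{setting}

\begin{prop}\label{prop:limit}
In Setting~\ref{set}, suppose that $\sX_K=Y\times_KZ$ and that $f$ has a section $s$, with $s_K=(y_0,z_0)$. Let $\sY$ and $\sZ$ be the schematic closures in $\sX$ of $Y\times\{z_0\}$ and $\{y_0\}\times Z$.
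\begin{enumerate}
\item The decomposition of $\sX_K$ extends to an isomorphism $\sX\cong\sY\times_S\sZ$.
\item If $Z$ is an abelian variety, then $\sZ$ is an abelian scheme.
\end{enumerate}
\end{prop}

The proof rests on two lemmas. The first is the Matsusaka--Mumford theorem \cite{MM}. We include the argument because the fibers may be singular in case (a).

\begin{lemma}\label{lem:MM}
Let $\sW\to S$ be as in Setting~\ref{set}, and let $\sH$ be a relatively ample line bundle on $\sW$. Any automorphism $\iota$ of $\sW_K$ with $\iota^*\sH_K\cong\sH_K$ extends to an automorphism of $\sW$.
\end{lemma}

\begin{proof}
The question is local on $S$. We may assume that $S$ is affine, that $0\in S$ is a closed point cut out by one function, and that both $\iota$ and the isomorphism $\iota^*\sH\cong\sH$ are defined over $S\smallsetminus\{0\}$.

Let $\Gamma$ be the normalization of the closure of the graph of $\iota$, with projections $p,q\colon\Gamma\to\sW$. Let $E\subset\Gamma$ be the strict transform of $\sW_0$ under $p$. We claim that $E$ is not $q$-exceptional. In case (a), $\sW$ has canonical singularities, so the fibers of $q$ are rationally chain connected by \cite[Corollary 1.5]{HM}. An exceptional divisor is thus covered by rational curves. In case (b), $\sW$ is regular and excellent, so an exceptional divisor is ruled over its image by Abhyankar's theorem \cite[Theorem VI.1.2]{Kol}. Since $E$ is birational to $\sW_0$, the claim follows.

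Hence $\iota$ restricts to an isomorphism $U\to U'$ between open subsets of $\sW$ whose complements have codimension at least two. The line bundle $\iota^*\sH\otimes\sH^{-1}$ on $U$ is trivial away from the principal prime divisor $\sW_0\cap U$, so it is trivial. By normality, $\iota$ induces an automorphism of the graded ring $\bigoplus_m H^0(\sW,\sH^{\otimes m})$. Taking $\operatorname{Proj}$ gives the required extension.
\end{proof}

The second lemma is standard. In case (a) we follow the construction in \cite[Section 4]{DG}.

\begin{lemma}\label{lem:alb}
In Setting~\ref{set}, let $s$ be a section of $f$. The Albanese morphism of $(\sX_K,s_K)$ extends to a morphism $a\colon\sX\to\sB$ to an abelian scheme over $S$.
\end{lemma}

\begin{proof}
In case (a), the groups $\Pic^0(\sX_t)$ are abelian varieties, and their dimension is constant by Fact~\ref{fact:total}. They form an abelian scheme over $S$ by \cite[Proposition 9.5.20]{Kle}. Let $\sB$ be its dual. The universal line bundle, rigidified along $s$, defines $a$.

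In case (b), $H^1(\sX_{\overline K},\mathbb Q_\ell)$ is unramified for $\ell$ invertible on $S$. By the N\'eron--Ogg--Shafarevich criterion \cite[Section 7.4]{BLR}, the N\'eron model $\sB$ of $\Alb(\sX_K)$ is an abelian scheme. Since $\sX$ is smooth over $S$, the N\'eron mapping property gives $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $\sL$ be a relatively ample line bundle on $\sX$, and let $L_Y$ and $L_Z$ be its restrictions to $Y\times\{z_0\}$ and $\{y_0\}\times Z$. The line bundle
$$P:=\sL_K\otimes(L_Y\boxtimes L_Z)^{-1}$$
is trivial on both slices. It corresponds to a pointed morphism from $Z$ to $\Pic^0(Y)_{\rm red}=\Alb(Y)^\vee$, and this morphism factors through $\Alb(Z)$. Thus $P$ is the pull-back of a line bundle on $\Alb(Y)\times\Alb(Z)=\sB_K$, where $a\colon\sX\to\sB$ is given by Lemma~\ref{lem:alb}. As $\sB$ is regular, the latter bundle extends to a line bundle $\sQ$ on $\sB$. Set $\sN:=\sL\otimes a^*\sQ^{-1}$, so that $\sN_K\cong L_Y\boxtimes L_Z$.

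Put $\sW:=\sX\times_S\sX$ and $b:=a\times a\colon\sW\to\sB\times_S\sB$. Let $\iota$ be the involution of
$$\sW_K=Y\times Z\times Y\times Z$$
that exchanges the two copies of $Z$. It preserves the class of $(\sN\boxtimes\sN)_K$. The exchange of the two copies of $\Alb(Z)$ extends, by the N\'eron mapping property, to an involution $j$ of $\sB\times_S\sB$. Over $K$ we have $b\circ\iota=j\circ b$.

Choose a relatively ample line bundle $\Theta_0$ on $\sB\times_S\sB$, and set $\Theta:=\Theta_0\otimes j^*\Theta_0$. For $m\gg0$, the line bundle
$$\sH:=(\sN\boxtimes\sN)\otimes b^*\Theta^{\otimes m}=(\sL\boxtimes\sL)\otimes b^*\big(\Theta^{\otimes m}\otimes(\sQ\boxtimes\sQ)^{-1}\big)$$
is relatively ample by the second expression. The first expression shows that $\iota^*\sH_K\cong\sH_K$. By Lemma~\ref{lem:MM}, $\iota$ extends to an automorphism of $\sW$.

Let $\mu:=\mathrm{pr}_1\circ\iota\colon\sX\times_S\sX\to\sX$. On generic fibers,
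$$\mu\big((y,z),(y',z')\big)=(y,z').$$
Since $\sX$ is flat over $S$, the morphisms $x\mapsto\mu(x,s)$ and $x\mapsto\mu(s,x)$ factor through $\sY$ and $\sZ$ respectively. Together they give a morphism $\sX\to\sY\times_S\sZ$. The restriction of $\mu$ gives a morphism in the other direction. These two morphisms are inverse to each other over $K$. Both schemes are flat and separated over $S$, so they are inverse to each other over $S$. This proves (1).

By (1), $\sZ\to S$ is again as in Setting~\ref{set}. If $Z$ is an abelian variety, Lemma~\ref{lem:alb} gives a morphism $\sZ\to\sB'$ to an abelian scheme which is an isomorphism over $K$. It contracts no divisor, because the fibers of $\sZ\to S$ are irreducible. The exceptional locus of a proper birational morphism to a regular scheme has pure codimension one, so $\sZ\cong\sB'$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem C]
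By Hensel's lemma, $\sX$ has a section over a finite unramified Galois extension $R'$ of $R$. Proposition~\ref{prop:limit} gives $\sX_{R'}\cong\sY'\times_{R'}\sZ'$. The factors are flat and projective, and they are smooth because their product is.

The projection $\sX_{R'}\to\sY'$ is faithfully flat, so $\sY'$ is the quotient of $\sX_{R'}$ by the equivalence relation $\sX_{R'}\times_{\sY'}\sX_{R'}$. This relation is flat over $R'$. It is therefore the closure of its generic fiber, which is defined over $K$. Hence the Galois action on $\sX_{R'}$ induces a descent datum on $\sY'$, and likewise on $\sZ'$. Galois descent is effective for projective schemes, and the theorem follows.
\end{proof}

\section{Small deformations and vector fields}\label{sec:small}

\subsection{Small deformations of products}
We now extend a decomposition of one fiber to nearby fibers. For varieties without vector fields, case (1) below is contained in \cite[Section 3]{BHPS}; see also \cite[Lemma 7.6]{BGL}. In case (2), the polarization takes the place of the missing half of \eqref{eq:star}.

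\begin{prop}\label{prop:small}
Let $f\colon\sX\to C$ be a non-uniruled family over a curve, with a relatively ample line bundle $\sL$. Let $0\in C$, and suppose that $\sX_0=Y\times Z$. Assume one of the following.
\begin{enumerate}
\item Condition \eqref{eq:star} holds.
\item The variety $Z$ is abelian, $H^0(Y,T_Y)=0$, and $\sL_{|\sX_0}$ is split.
\end{enumerate}
Then, over an \'etale neighborhood $U$ of $0$, the decomposition of $\sX_0$ extends to an isomorphism $\sX_U\cong\sY\times_U\sZ$, with $\sY$ and $\sZ$ flat and projective over $U$. In case \textup{(2)} we may take $\sZ$ to be an abelian scheme.
\end{prop}

Write $R_n:=\bC[t]/(t^{n+1})$. We first lift one projection.

\begin{lemma}\label{lem:projection}
Let $Y$ and $Z$ be projective varieties with $H^0(Y,T_Y)\otimes H^1(Z,\sO_Z)=0$, and let $p\colon X:=Y\times Z\to Y$ be the projection. Let $(X_n)_{n\geqslant 0}$ be a compatible system of flat deformations of $X$ over the rings $R_n$. Then the ringed spaces $Y_n:=(Y,p_*\sO_{X_n})$ form a compatible system of flat deformations of $Y$, and the morphisms $X_n\to Y_n$ are flat.
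\end{lemma}

\begin{proof}
Suppose that the statement holds up to level $n$. The sequence
$$0\to\sO_X\xrightarrow{\ t^{n+1}\ }\sO_{X_{n+1}}\to\sO_{X_n}\to0$$
has a connecting map
$$\delta\colon\sO_{Y_n}\to R^1p_*\sO_X=\sO_Y\otimes H^1(Z,\sO_Z).$$
Since the kernel in this sequence has square zero, $\delta$ is an $R_n$-linear derivation. Its target is killed by $t$, so $\delta$ factors through $\sO_Y$. It is thus an element of $H^0(Y,T_Y)\otimes H^1(Z,\sO_Z)$, and it vanishes. We obtain an exact sequence
$$0\to\sO_Y\xrightarrow{\ t^{n+1}\ }\sO_{Y_{n+1}}\to\sO_{Y_n}\to0.$$
By the local criterion of flatness, $Y_{n+1}$ is a flat lifting of $Y_n$. The morphism $X_{n+1}\to Y_{n+1}$ is flat by the fiberwise criterion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $t$ be a local parameter at $0$, and let $(X_n,L_n)$ be the restriction of $(\sX,\sL)$ to $R_n$. Write $X:=\sX_0$. We construct compatible isomorphisms $X_n\cong Y_n\times_{R_n}Z_n$.

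In case (1), Lemma~\ref{lem:projection} applies to both projections. The resulting morphism $X_n\to Y_n\times_{R_n}Z_n$ of flat $R_n$-schemes is an isomorphism modulo $t$, hence an isomorphism.

In case (2), Lemma~\ref{lem:projection} gives smooth morphisms $X_n\to Y_n$. Suppose by induction that $X_n=Y_n\times_{R_n}Z_n$ and that $L_n=M_n\boxtimes N_n$. Abelian varieties have unobstructed deformations, so $Z_n$ has a lifting $Z_{n+1}$. Set $X':=Y_{n+1}\times_{R_{n+1}}Z_{n+1}$. Both $X_{n+1}$ and $X'$ are smooth liftings of $X_n$ over $Y_{n+1}$. They differ by a class
$$\xi\in H^1(X,T_{X/Y})=H^1(Z,T_Z)\oplus\big(H^1(Y,\sO_Y)\otimes H^0(Z,T_Z)\big).$$
After changing $Z_{n+1}$, we may assume that $\xi$ lies in the second summand.

The obstructions to lifting $L_n$ to $X_{n+1}$ and to $X'$ lie in $H^2(X,\sO_X)$. Up to sign, they differ by the cup product of $\xi$ with $c_1(L_0)\in H^1(X,\Omega^1_{X/Y})$. The first obstruction is zero. The second is the sum of the obstructions for $M_n$ and $N_n$, so it lies in $H^2(Y,\sO_Y)\oplus H^2(Z,\sO_Z)$. The cup product lies in the remaining K\"unneth summand $H^1(Y,\sO_Y)\otimes H^1(Z,\sO_Z)$. Hence all these classes vanish.

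Since $N_0$ is ample, cup product with $c_1(N_0)$ is an isomorphism $H^0(Z,T_Z)\to H^1(Z,\sO_Z)$. Therefore $\xi=0$ and $X_{n+1}\cong X'$. Moreover $M_n$ and $N_n$ lift. The liftings of $L_n$ form a torsor under
$$H^1(X,\sO_X)=H^1(Y,\sO_Y)\oplus H^1(Z,\sO_Z),$$
so all of them are split. This completes the induction.

In both cases, choose formal sections through smooth points of $Y$ and $Z$. They realize the two formal factors as closed formal subschemes of the completion of $\sX$ along $X$. By Grothendieck's existence theorem, the factors and the product isomorphism are algebraizable over $\bC[[t]]$. The datum of two flat closed subschemes of a base change of $\sX$, together with an isomorphism of their product with that base change, defines a functor locally of finite presentation. Artin approximation \cite[Theorem 1.12]{Art} gives such a datum over an \'etale neighborhood $U$ of $0$, with the same special fiber.

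In case (2), we may shrink $U$ in the \'etale topology so that $\sZ\to U$ is smooth and has a section. It is then an abelian scheme by \cite[Theorem 6.14]{MFK}.
\end{proof}

\subsection{Vector fields in families}
To carry \eqref{eq:star} from one fiber to another, we must know that vector fields do not appear in the limit. For families with trivial canonical class, this is part of \cite[Proposition 4.2]{DG}.

\begin{prop}\label{prop:fields}
If $f\colon\sX\to C$ is a non-uniruled family over a curve, then $h^0(\sX_t,T_{\sX_t})$ does not depend on $t\in C$.
\end{prop}

\begin{proof}
Let $T_{\sX/C}$ be the sheaf of $\sO_C$-linear derivations of $\sO_\sX$. The sheaf $f_*T_{\sX/C}$ is torsion free, hence locally free. A relative derivation that vanishes on $\sX_t$ is divisible by a local parameter at $t$. Thus the restriction map
$$f_*T_{\sX/C}\otimes\bC(t)\to H^0(\sX_t,T_{\sX_t})$$
is injective. It suffices to prove that it is surjective for each $t$, and for this we may replace $C$ by an \'etale neighborhood of $t$.

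Write $X:=\sX_t$. Let $d$ be the maximum of $h^0(X',T_{X'})$ over the connected finite \'etale covers $X'$ of $X$. By Lemma~\ref{lem:exist}(1), $d\leqslant\dim X$, and there is a finite \'etale cover $A\times Y\to X$ with $A$ abelian of dimension $d$. By Lemma~\ref{lem:split}, we may assume that a relatively ample line bundle on $\sX$ becomes split on $A\times Y$. The maximality of $d$ gives $H^0(Y,T_Y)=0$.

Let $\widetilde X\to A\times Y\to X$ be a Galois closure, with group $G$. Over an \'etale neighborhood of $t$, these covers extend to finite \'etale covers $\widetilde\sX\to\sX'\to\sX$, the composite being Galois with group $G$. By Proposition~\ref{prop:small}(2), we may assume that $\sX'\cong\sA\times_C\sY$ for an abelian scheme $\sA$.

By the maximality of $d$ again, every vector field on $\widetilde X$ is the lift of a vector field on $A$. Vector fields on $A$ extend to $\sA$ near $t$, so all vector fields on $\widetilde X$ extend to relative vector fields on $\widetilde\sX$ near $t$. Averaging over $G$ gives the same conclusion for $X$.
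\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Combining the last two sections, we obtain a splitting of the entire family when the base is a curve.

\begin{prop}\label{prop:curve}
Under the hypotheses of Proposition~\ref{prop:small}, there is a finite morphism of curves $C'\to C$ such that
$$\sX\times_CC'\cong\sY\times_{C'}\sZ,$$
where $\sY$ and $\sZ$ are non-uniruled families. Over some point above $0$, this is the given decomposition of $\sX_0$. In case \textup{(2)}, $\sZ$ is an abelian scheme.
\end{prop}

\begin{proof}
Let $U$ be given by Proposition~\ref{prop:small}. We may assume that $U$ is affine and connected, and that $\sX_U\to U$ has a section. Let $C'$ be the normalization of $C$ in the function field of $U$. Then $U$ is open in $C'$, and the section extends to $C'$ by properness. Now apply Proposition~\ref{prop:limit} over $C'$. The closures of the two slices agree over $U$ with the factors that we already have. They are non-uniruled families by Fact~\ref{fact:stable}.
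\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose first that $T$ is a curve. By Proposition~\ref{prop:curve}, every fiber of $f$ is a product of fibers of two non-uniruled families $\sY$ and $\sZ$, which have $Y$ and $Z$ among their fibers. Apply Fact~\ref{fact:total} and Proposition~\ref{prop:fields} to $\sY$ and $\sZ$. They show that each of these products again satisfies \eqref{eq:star}.

In general, any two points of $T$ are joined by a finite chain of images of curves. We apply the previous case to each link in turn.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

\subsection{Quasi-\'etale covers in families}
The hypothesis on the singular locus enters only through the following result of Druel and Guenancia.

\begin{prop}[{\cite[Proposition 7.4]{DG}}]\label{prop:DG}
Let $\gamma\colon X'\to X$ be a quasi-\'etale cover of normal proper varieties. Assume that $X$ is smooth in codimension two, and that the local rings of $X'$ at all points of its singular locus have depth at least three. For any proper flat deformation $\mathcal X$ of $X$ over $\bC[[t]]$, the cover $\gamma$ extends to a finite morphism $\mathcal X'\to\mathcal X$, where $\mathcal X'$ is a proper flat deformation of $X'$.
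\end{prop}

We need a version that is global on the base. The second half of the proof follows \cite[Lemmas 6.2 and 6.4]{DG}.

\begin{lemma}\label{lem:cover}
Let $\sX\to C$ be a non-uniruled family over a curve, with fibers smooth in codimension two. Let $0\in C$, and let $\gamma\colon X'\to\sX_0$ be a quasi-\'etale cover. After a finite base change of $C$, there are a non-uniruled family $\sX'\to C$ and a finite morphism $\sX'\to\sX$ which restricts to a quasi-\'etale cover on every fiber, and to $\gamma$ over a point above $0$.
\end{lemma}

\begin{proof}
The variety $X'$ is Cohen--Macaulay and smooth in codimension two, so Proposition~\ref{prop:DG} applies. By Artin approximation, $\gamma$ extends over an \'etale neighborhood $U$ of $0$ to a finite morphism $\sX'_U\to\sX_U$, with $\sX'_U$ flat over $U$. This morphism is \'etale wherever $\gamma$ is. After shrinking $U$, the fibers of $\sX'_U$ are normal and connected, and the non-\'etale locus has codimension at least two in each of them. Replacing $C$ by its normalization in the function field of $U$, we may assume that $U$ is open in $C$.

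Make a further finite base change, whose ramification indices over the points of $C\smallsetminus U$ are divisible by $(\deg\gamma)!$. Let $\sX'$ be the normalization of $\sX$ in the function field of $\sX'_U$. The fibers of $\sX\to C$ are reduced, so $\sX'\to\sX$ is quasi-\'etale by Abhyankar's lemma. By Facts~\ref{fact:stable} and~\ref{fact:total}, $\sX'$ has canonical singularities. It is therefore Cohen--Macaulay, and so are its fibers.

The smooth locus of $\sX_t$ is contained in that of $\sX$. By purity, $\sX'_t\to\sX_t$ is \'etale over it. Hence $\sX'_t$ is normal by Serre's criterion. It is connected because the general fiber is. Thus $\sX'_t\to\sX_t$ is a quasi-\'etale cover, and Fact~\ref{fact:stable} shows that $\sX'\to C$ is a non-uniruled family.
\end{proof}

\begin{lemma}\label{lem:indec}
Let $\sY\to C$ be a non-uniruled family over a curve, with fibers smooth in codimension two. If one fiber is strongly indecomposable, then all fibers are.
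\end{lemma}

\begin{proof}
Suppose that $\sY_0$ is strongly indecomposable, and let $Y'$ be a quasi-\'etale cover of another fiber. By Lemma~\ref{lem:cover}, there is a non-uniruled family over a curve which has among its fibers both $Y'$ and a quasi-\'etale cover $Y'_0$ of $\sY_0$. By Proposition~\ref{prop:fields},
$$h^0(Y',T_{Y'})=h^0(Y'_0,T_{Y'_0})=0.$$
Any decomposition of $Y'$ into two factors of positive dimension would then satisfy \eqref{eq:star}. Theorem A would give such a decomposition of $Y'_0$, which is impossible.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem B]
Suppose first that $T$ is a curve, and fix a relatively ample line bundle $\sL$ on $\sX$. Any finite \'etale cover of $Y_1\times\cdots\times Y_r$ is dominated by a product of finite \'etale covers of the $Y_i$, and these are strongly indecomposable. By Lemma~\ref{lem:split}, we may therefore replace the $Y_i$ by \'etale covers, and modify the map to $\sX_0$, so that the pull-back of $\sL$ to $A\times(Y_1\times\cdots\times Y_r)$ is split.

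By Lemma~\ref{lem:cover}, this cover of $\sX_0$ extends after a finite base change to $\sX'\to\sX$. The pull-back of $\sL$ to $\sX'$ is relatively ample. Apply case (2) of Proposition~\ref{prop:curve} to split off the abelian factor. Then apply case (1) repeatedly to the remaining factor, which is possible because the $Y_i$ have no vector fields. After a finite base change $T'\to T$, we obtain
$$\sX'\cong\sA\times_{T'}\sY_1\times_{T'}\cdots\times_{T'}\sY_r.$$
Here $\sA$ is an abelian scheme, and $\sY_i$ is a non-uniruled family with $Y_i$ among its fibers. The fibers of $\sY_i$ are smooth in codimension two by Fact~\ref{fact:stable}, so they are strongly indecomposable by Lemma~\ref{lem:indec}. Restricting to a point of $T'$ above $t$ proves the theorem in this case.

In general, join $0$ to $t$ by a chain of images of curves and apply the above to each link. The factors may be replaced by covers at each step. By Lemma~\ref{lem:cover}, a cover taken at one step extends back along the families constructed at the earlier steps. Hence each final factor $Y_{i,t}$ is deformation equivalent to a quasi-\'etale cover of $Y_i$.
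\end{proof}

\section{Examples}\label{sec:ex}

The following well-known families show that the main hypotheses cannot be removed.

\begin{exmp}[Uniruled fibers]
Scale the class of a non-split extension
$$0\to\sO_{\bP^1}(-1)\to\sO_{\bP^1}^{\oplus2}\to\sO_{\bP^1}(1)\to0$$
to zero, and projectivize. This gives a smooth projective family with general fiber $\bP^1\times\bP^1$ and special fiber $\mathbb F_2$. Condition \eqref{eq:star} holds, but $\mathbb F_2$ is not a product. So Theorems A and C fail for uniruled fibers.
\end{exmp}

\begin{exmp}[Failure of \eqref{eq:star}]\label{ex:torsor}
Let $E$ be an elliptic curve, and let $D\to E$ be a double cover of genus two. Let $D'\to D$ be the pull-back of multiplication by $2$ on $E$. It is a connected $E[2]$-torsor. The surface
$$X:=(E\times D')/E[2]$$
is a principal $E$-bundle over $D$. The equivariant morphism $D'\to E$ gives it a section, so $X\cong E\times D$.

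Now deform the \'etale cover $D'\to D$ to a cover $D'_t\to D_t$, where $D_t$ has simple Jacobian. The corresponding surfaces $X_t$ form a smooth projective family. A section of $X_t\to D_t$ would give an equivariant morphism $g\colon D'_t\to E$. Then $2g$ descends to $D_t$ and is constant. Hence $g$ is constant, contradicting equivariance.

If $X_t$ were a product of curves, one factor would be elliptic, since $\kappa(X_t)=1$. The map $X_t\to D_t$ would then be the other projection and would have a section. So $X_t$ is not a product. This shows that \eqref{eq:star} is needed in Theorem A, and that covers are needed in Theorem B even when $\sX_0$ is itself a product.
\end{exmp}

\begin{exmp}[Singularities in codimension two]\label{ex:nodes}
Let $D_1$ and $D_2$ be curves of genus two, and let $X$ be the quotient of $D_1\times D_2$ by the diagonal action of the hyperelliptic involutions. The quotient map is quasi-\'etale. The surface $X$ is a double cover of $\bP^1\times\bP^1$ branched along six lines of each ruling, and it has $36$ nodes.

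Moving the branch curve gives a non-uniruled family whose general fiber is a double cover branched along a smooth ample curve. This fiber is a simply connected surface of general type. It has no non-trivial quasi-\'etale cover, and it is not a product. So Theorem B fails in the presence of singularities in codimension two, although Theorem A allows them.
\end{exmp}

\end{document}
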